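\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\hT}{\widehat{T}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Tori created by surgery on a hyperbolic knot]{Bounds on the number of tori created by Dehn surgery on a hyperbolic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi asked whether Dehn surgery on a hyperbolic knot in the 3-sphere can create arbitrarily many incompressible tori. Bounds are known for tori that meet the dual knot once, and for nested tori that meet it twice. We prove that if the surgered manifold is irreducible and contains $k$ disjoint non-parallel incompressible tori, each meeting the dual knot at most $n$ times, then $k\leq C(\log 2n)^2$ for a universal constant $C$. We also prove that, for every $n$, the number of disjoint non-parallel essential $n$-punctured tori of non-meridional slope in a hyperbolic knot exterior is bounded independently of the knot.
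\end{abstract}

\maketitle

\section{Introduction}

By the work of Jaco, Shalen and Johannson, a closed irreducible 3-manifold splits canonically along incompressible tori into its JSJ pieces. A hyperbolic knot exterior has no essential torus, but Dehn surgery can create some, and each of them comes from an essential punctured torus in the exterior. Motegi asked whether there is a universal bound on the number of JSJ pieces of a manifold obtained by surgery on a hyperbolic knot in $S^3$ (see \cite{Tsutsumi-03, ET}). The question has been approached one number of punctures at a time. For one puncture, Tsutsumi \cite{Tsutsumi-03} showed that there are at most seven disjoint non-parallel tori, and Valdez-S\'anchez \cite{Valdez} lowered this to the optimal five. For two punctures, Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato \cite{ARR} obtained the bound six when the tori are nested, and Eudave-Mu\~noz and Teragaito \cite{ET} found surgeries with five tori. No bound appears to be known for three or more punctures, although the number of punctures can be arbitrarily large (see \cite{Osoinach, Teragaito}). We give a bound for all numbers of punctures at once, and it grows only like the square of a logarithm. In the statement, the \textit{dual knot} is the core of the solid torus attached in the surgery.

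\begin{thm}\label{main}
Let $M$ be an irreducible manifold obtained by Dehn surgery on a hyperbolic knot in $S^3$. Suppose that $M$ contains $k\geq 1$ disjoint, pairwise non-parallel incompressible tori, which together meet the dual knot transversely in $N$ points. Then
$$k\leq 2600\,(\log_2 2N)^2.$$
In particular, if each torus meets the dual knot at most $n$ times, then $k\leq 10^7(\log_2 2n)^2$.
\end{thm}

The tori are not required to be nested or separating. They may be the JSJ tori, or include vertical tori in Seifert pieces. Theorem \ref{main} does not settle Motegi's question, which asks for a bound independent of $n$. It shows that in any family giving a negative answer the number of punctures must grow at least like $e^{c\sqrt{k}}$, with $c>0$. We have not tried to optimize the constants, and for one or two punctures they are far weaker than those quoted above.

Punctured tori that are essential and non-parallel in the exterior may become compressible or parallel after the surgery, and then Theorem \ref{main} does not count them. In Theorem \ref{theorem:exterior} we bound these as well, for every number of punctures and every non-meridional slope, with no hypothesis on the surgered manifold. This is in contrast with work of Nogueira \cite{Nogueira}, who constructed satellite knots with arbitrarily many disjoint non-parallel longitudinal essential surfaces of any positive genus and any number of boundary components. So the genus one case of his theorem has no hyperbolic analogue, whatever the number of boundary components. The restriction on the genus is needed too, since Tsutsumi \cite{Tsutsumi-08} gave hyperbolic knots with arbitrarily many disjoint non-parallel minimal genus Seifert surfaces of any genus $g\geq 2$.

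To prove Theorem \ref{main} we enlarge a neighborhood of the dual knot, step by step, until it contains all the tori. A theorem of Gordon and Luecke \cite{GL} on planar surfaces, applied again at every step, lets us remove a definite proportion of the disks in which the neighborhood meets the tori at the cost of a single 1-handle. The final submanifold therefore has small Heegaard genus, and a theorem of Scharlemann and Schultens \cite{SS} bounds the number of tori in it. Counting parallel edges in graphs of intersection is classical (see \cite{Gordon}), and reducing a count by a fixed factor at each step is in the spirit of the orbit counting algorithm of Agol, Hass and Thurston \cite{AHT}.\\

\noindent Section \ref{section:graphs} sets up the graphs of intersection, and section \ref{section:annuli} counts annuli in a hyperbolic knot exterior. In section \ref{section:growth} we construct the submanifold and prove Theorem \ref{main}. In section \ref{section:exterior} we prove the bound in the knot exterior. We work in the smooth category, 3-manifolds are orientable, and submanifolds are in general position. Throughout, $K\subset S^3$ is a hyperbolic knot with tubular neighborhood $\eta(K)$ and exterior $X$, and $r$ is a non-meridional slope. A surface in $X$ is \textit{essential} if it is orientable, incompressible, boundary incompressible and has no boundary parallel component.

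\section{Graphs of intersection}\label{section:graphs}

In this section and in section \ref{section:growth}, $M=X\cup J$ is as in Theorem \ref{main}, where $J$ is the solid torus attached with slope $r$. We denote by $\hT$ the union of the $k$ tori. As the bound increases with $N$, we may assume that $\hT$ meets $J$ in $N$ meridian disks and that $N$ is minimal under isotopy. Each torus meets $J$, because $X$ is atoroidal. As $M$ is irreducible and $N$ is minimal, the surface $T=\hT\cap X$ is essential in $X$.

\begin{lem}\label{lemma:disk}
There is a disk $\hQ\subset S^3$, meeting $\eta(K)$ in a non-empty collection of meridian disks in its interior, such that $Q=\hQ\cap X$ has the following properties:
\begin{itemize}
\item[(i)] $\partial\hQ$ is disjoint from $T$, and $\partial Q$ meets $\partial T$ minimally on $\partial X$;
\item[(ii)] $Q\cap T$ consists of arcs, none of them boundary parallel in $Q$ or in $T$;
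\item[(iii)] the union of these arcs and the disks $\hQ\cap\eta(K)$ is connected.
\end{itemize}
\end{lem}
\begin{proof}
Put $K$ in thin position. By Gabai \cite[Lemma 4.4]{Gabai}, as $T$ is essential with non-meridional slope, after an isotopy of $T$ there is a level sphere that meets $K$, meets $\partial T$ minimally, and whose arcs of intersection with $T$ are essential in both punctured surfaces. (The argument does not use connectedness of $T$.) These arcs and the meridian disks form a graph in the sphere. Choose an innermost component of the graph, so that all but one of its complementary disks contain no other component. Let $\hQ$ be a regular neighborhood of the union of this component and those disks.

Each circle of $Q\cap T$ bounds a disk in $Q$, and hence in $T$. We remove these circles by surgering $Q$ along innermost disks in $T$, which does not change the arcs.
\end{proof}

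The components of $\hQ\cap\eta(K)$ and of $\hT\cap J$ are the \textit{vertices} of $\hQ$ and of $\hT$, and the arcs of $Q\cap T$ are the \textit{edges}. The \textit{faces} are the pieces obtained by cutting $Q$ and $T$ along the edges, with the exception of the piece containing $\partial\hQ$. The copies of edges in the boundary of a face are its \textit{sides}; one edge may give two sides of the same face. All faces of $Q$ are disks.

\begin{thm}[Gordon and Luecke, {\cite[Proposition 2]{GL}}]\label{GL}
Let $P'$ and $Q'$ be planar surfaces properly embedded in $X$, with non-empty boundaries of slope $r$ and of meridional slope respectively, meeting minimally on $\partial X$. If no arc of $P'\cap Q'$ is boundary parallel in $P'$ or in $Q'$, then $r$-surgery on $K$ has a lens space as a connected summand.
\end{thm}

\begin{lem}\label{lemma:two disks}
Let $\alpha\subset\hQ$ and $D\subset\hT$ be disks, each containing at least one vertex, with boundaries disjoint from the vertices. Then $\partial\alpha$ meets $D$, or $\partial D$ meets $\alpha$.
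\end{lem}
\begin{proof}
Suppose not. Then $\alpha\cap D$ is a union of whole edges. Let $Q'$ be the intersection with $X$ of the boundary of a thin product neighborhood of $\alpha$ in $S^3$. Define $P'$ in the same way from $D\subset M$. These are planar surfaces, and $P'\cap Q'$ consists of four parallel copies of each edge of $\alpha\cap D$.

Each of these arcs lies in one of the two copies of $\alpha\cap X$ in $Q'$. A disk that it cuts off from $Q'$ cannot contain the other copy, which has punctures. So the disk would lie in the first copy, contrary to Lemma \ref{lemma:disk}(ii). The same argument applies to $P'$. By Theorem \ref{GL}, $M$ has a lens space summand. This is impossible, as $M$ is irreducible and contains an incompressible torus.
\end{proof}

\section{Annuli in a hyperbolic knot exterior}\label{section:annuli}

The two lemmas of this section are used in the proofs of both of our theorems.

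\begin{lem}\label{lemma:torus}
Let $U\subset \operatorname{int}X$ be a compact connected 3-manifold bounded by a torus and containing a loop that is non-trivial in $X$. Then $U$ is a solid torus or the complement of a collar of $\partial X$. Two disjoint such manifolds cannot both be of the second kind.
\end{lem}
\begin{proof}
If $\partial U$ is incompressible in $X$, then it is boundary parallel. If it compresses outside $U$, then $U$ lies in a ball in $X$, which is excluded. If it compresses inside $U$, then $U$ is a solid torus, as $X$ is irreducible. The last assertion holds because $\pi_1(X)$ is not abelian.
\end{proof}

Let $Z\subset X$ be a compact 3-manifold with $S^3-Z$ connected. Let $A\subset\partial Z$ be a union of $v$ disjoint annuli in $\operatorname{int}X$ whose cores are non-trivial in $X$. Let $B$ be a union of $t$ disjoint annuli properly embedded in $Z$, such that $\partial B$ consists of essential curves of $A$ and meets every component of $A$. An annulus in $A$ between two consecutive curves of $\partial B$ is a \textit{strip}, and a component of $Z$ cut along $B$ is a \textit{region}. A region is \textit{thin} if it is a solid torus whose boundary is made of strips and copies of components of $B$, each running once along it.

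\begin{lem}\label{lemma:thin}
At least $t-2v$ regions are thin.
\end{lem}
\begin{proof}
We may assume $t>0$. A regular neighborhood $H$ of $A\cup B$ is a circle bundle over a surface of Euler characteristic $v-t$, with $c\geq 1$ components. This surface is planar, since a non-separating simple closed curve in it would give a non-separating closed surface in $S^3$. Hence $\partial H$ consists of $t-v+2c$ tori.

At most $v$ of these tori pass behind a component of $A$, outside $Z$. Each of the others corresponds to a boundary component of a region, made of strips and copies of components of $B$. A region has connected complement in $S^3$, so it has connected boundary. Thus we have at least $t-2v+2c$ regions bounded by such tori, and by Lemma \ref{lemma:torus} all but at most one are solid tori.

The fibers of $H$ are non-trivial in $X$, so they run at least once along each of these solid tori. Suppose that they run more than once along two solid tori adjacent to the same component of $H$. Then $X$ contains a Seifert fibered space over the disk with two exceptional fibers and with regular fiber non-trivial in $X$, contrary to Lemma \ref{lemma:torus}. So the number of thin regions is at least $(t-2v+2c)-1-c\geq t-2v$.
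\end{proof}

\section{A submanifold of small genus containing the tori}\label{section:growth}

In this section we prove Theorem \ref{main}. We return to the notation of section \ref{section:graphs}. A \textit{chamber} is a component of the complement in $M$ of $J$, the edges and the faces.

\begin{defn}
A \textit{complex} is a closed subset $C\subset M$ that is the union of $J$ with some edges, faces and chambers. We denote by $V(C)$ a thin regular neighborhood of $C$, meeting $\hT$ in a regular neighborhood $S(C)$ of $C\cap\hT$. We write $Z(C)$ for the closure of $M-V(C)$, and $R(C)=\hT\cap Z(C)$.
\end{defn}

The manifold $V(C)$ is connected, and $Z(C)\subset X$ has connected complement in $S^3$. Every component of $S(C)$ contains a vertex. A component of $S(C)$ is \textit{small} if it lies in a disk in $\hT$. Its \textit{weight} is $2$ if it is a disk, $1$ if it is small and not a disk, and $0$ otherwise. We keep track of four numbers:
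\begin{itemize}
\item $h(C)$, the least number of 1-handles in a handle decomposition of $V(C)$ with one 0-handle;
\item $x(C)$, the sum of $g-1$ over the components of $\partial V(C)$ of genus $g\geq 1$;
\item $p(C)$, the number of disk components of $S(C)$;
\item $w(C)$, the total weight of the components of $S(C)$.
\end{itemize}
For $C=J$ these are $1$, $0$, $N$ and $2N$. Consider the following moves on a complex $C$:
\begin{itemize}
\item[(a)] add a disk face with all its sides in $C$;
\item[(b)] add a disk face with exactly one side not in $C$, together with that side;
\item[(c)] add a component of $M-C$ that meets $Z(C)$ in a ball or a solid torus.
\end{itemize}
Move (a) attaches a 2-handle to $V(C)$, move (b) changes $V(C)$ by an isotopy, and move (c) attaches a 3-handle and at most one 2-handle. So no move increases $h$ or $x$. A complex is \textit{saturated} if no move applies to it. We can saturate any complex by finitely many moves. The complex $J$ is saturated, by Lemma \ref{lemma:disk}(ii).

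\begin{lem}\label{lemma:saturated}
If $C$ is saturated, then no component of $R(C)$ is a disk, and no edge meets $R(C)$ in a boundary parallel arc. Moreover, every curve of $\partial R(C)$ is non-trivial in $X$.
\end{lem}
\begin{proof}
The edges not in $C$ cut $R(C)$ into pieces that correspond to the faces of $T$ not in $C$. In a disk component, or in a disk cut off by an edge, an outermost piece allows move (a) or (b). A curve of $\partial R(C)$ that is trivial in $X$ bounds a disk in $T$. This disk contains no vertex, so it would be a component of $R(C)$.
\end{proof}

\begin{lem}\label{lemma:weight}
Let $C\subset C'$ be complexes, where $R(C)$ has no disk components. Then $p(C')\leq p(C)$ and $w(C')\leq w(C)$. If $C$ is saturated, and $u$ disk components of $S(C)$ contain an endpoint of an edge that is in $C'$ but not in $C$, then $w(C')\leq w(C)-u$.
\end{lem}
\begin{proof}
We may assume $S(C)\subset\operatorname{int}S(C')$. Let $F$ be a component of $S(C')$. It contains at least one component of $S(C)$; let $\omega$ be the total weight of those it contains. If $F$ is small, then $\omega\geq 1$. If $F$ is a disk, then an innermost curve of $\partial S(C)$ in $F$ bounds a disk component of $S(C)$, so $\omega\geq 2$. This proves the first two inequalities.

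Suppose that $F$ contains $u_F\geq 1$ of the $u$ disks. Then $\omega\geq 2u_F$. So $\omega$ exceeds the weight of $F$ by at least $u_F$, unless $F$ is a disk, $u_F=1$ and $\omega=2$. In that case $F$ contains a single component $D$ of $S(C)$. The new edge then meets the annulus $F-\operatorname{int}D$ in an arc with both ends on $\partial D$. This arc is boundary parallel in $R(C)$, contrary to Lemma \ref{lemma:saturated}. We conclude by summing over $F$.
\end{proof}

We enlarge a complex in two ways. The first is efficient when the disks carry a definite proportion of the weight.

\begin{lem}\label{lemma:edge}
If $C$ is saturated and $p(C)>0$, then there is a saturated complex $C'\supset C$ with
$$h(C')\leq h(C)+1,\qquad x(C')\leq x(C)+1,\qquad w(C')\leq w(C)-p(C)/6.$$
\end{lem}
\begin{proof}
Let $\Sigma\subset\hQ$ be a thin regular neighborhood of the union of the vertices of $\hQ$ with the edges and the faces of $Q$ that are in $C$. Let $\Omega$ be an innermost component of $\hQ-\operatorname{int}\Sigma$. Then $\partial\Omega$ consists of one outer curve and the boundaries of some disk components $\alpha_1,\ldots,\alpha_m$ of $\Sigma$. As in Lemma \ref{lemma:saturated}, $\Omega$ is not a disk, so $m\geq 1$, and no edge meets $\Omega$ in a boundary parallel arc. As $\chi(\Omega)=1-m$, the edges meeting $\Omega$ fall into at most $3m$ families of parallel arcs. These families have at most $6m$ ends, each lying on a single component of $\partial\Omega$.

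Let $D$ be a disk component of $S(C)$ and let $1\leq i\leq m$. By Lemma \ref{lemma:two disks}, some point of $\alpha_i\cap D$ lies in $\partial\alpha_i$ or in $\partial D$. The edge through this point is not in $C$, because the edges in $C$ miss $\partial\Sigma$ and $\partial S(C)$. An edge not in $C$ meets $\Sigma$ and $S(C)$ only in short segments at its two ends. Hence one endpoint of this edge lies in both $\alpha_i$ and $D$.

This assigns an end of a family, lying on $\partial\alpha_i$, to each of the $m\,p(C)$ pairs $(\alpha_i,D)$. Some end receives at least $p(C)/6$ pairs. These pairs have the same $\alpha_i$, so they have distinct disks $D$. Thus the edges of one family have endpoints in at least $p(C)/6$ disk components of $S(C)$.

Add one edge of this family to $C$. This attaches a 1-handle to $V(C)$. Two consecutive edges of the family cobound a face of $Q$ whose other sides are in $C$, so the rest of the family can be added by moves (b). We saturate the result and apply Lemma \ref{lemma:weight}.
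\end{proof}

The second way is used when most of the weight is carried by small components that are not disks.

\begin{lem}\label{lemma:annuli}
If $C$ is saturated, then there is a saturated complex $C'\supset C$ containing every annulus component of $R(C)$, with
$$h(C')\leq h(C)+6x(C)+2,\qquad x(C')\leq x(C),\qquad w(C')\leq 3p(C).$$
\end{lem}
\begin{proof}
Let $B$ be the union of the annulus components of $R(C)$, and let $t$ be their number. The curves of $\partial B$ are non-trivial in $X$. Enclose them in a union $A\subset\partial Z(C)$ of $v$ disjoint annuli, one for each isotopy class in $\partial Z(C)$. A component of $\partial Z(C)$ of genus $g\geq 2$ contains at most $3(g-1)$ of these annuli. Each component of $Z(C)$ has connected boundary, and none is a solid torus. So, by Lemma \ref{lemma:torus}, at most one torus component of $\partial Z(C)$ meets $B$. Hence $v\leq 3x(C)+1$.

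Consider the graph with one node for each region of $Z(C)$ cut along $B$, and one arc for each component of $B$. Every component of this graph has a node that is not thin, because no component of $\partial Z(C)$ is contained in $A$. Choose a spanning forest in which each tree has exactly one node that is not thin, its root. The forest has as many arcs as there are thin regions. By Lemma \ref{lemma:thin}, at most $2v$ components of $B$ are outside the forest.

We first add the annuli outside the forest to $C$. Each attaches one 1-handle and one 2-handle. This preserves the Euler characteristic of the boundary. The boundary components involved, before and after, contain curves that are non-trivial in $X$, so they are not spheres. Hence $x$ does not change. Next we add the thin regions, working from the leaves towards the roots, each together with the annulus that leads towards the root. When its turn comes, the region is a parallelism between this annulus and an annulus in the boundary of the current neighborhood. So the neighborhood only changes by an isotopy. We obtain a complex $C''$ with $h(C'')\leq h(C)+2v$ and $x(C'')=x(C)$.

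No component of $R(C'')$ is a disk or an annulus. Let $F$ be a small component of $S(C'')$ that is not a disk. It has an inner boundary curve, bounding a disk in $\hT$ on the side away from $F$. The component of $R(C'')$ adjacent to this curve is planar and has at least two more boundary curves. Each of them is the outer boundary of another small component. So, in the forest that records the nesting of the small components, every component that is not a disk has at least two immediate successors. Hence there are at most $p(C'')$ such components, and $w(C'')\leq 3p(C'')$. We saturate $C''$ and apply Lemma \ref{lemma:weight}, first to $C\subset C''$ and then to $C''\subset C'$.
\end{proof}

To pass from handles to tori we use the following theorem. When the manifold is itself Seifert fibered, see also \cite{BZ}.

\begin{thm}[Scharlemann and Schultens, \cite{SS}]\label{SS}
Suppose that a closed irreducible 3-manifold of Heegaard genus $g\geq 2$ has $q$ JSJ pieces that are not Seifert fibered. Suppose that the union of its Seifert pieces has base surface $G$ and $f$ exceptional fibers. Then $q+f-\chi(G)\leq 3g-3$.
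\end{thm}

\begin{lem}\label{lemma:genus}
If a saturated complex $C$ contains $\hT$, then $k\leq 14\,h(C)$.
\end{lem}
\begin{proof}
We first show that a closed irreducible manifold of Heegaard genus $g$ contains at most $5g$ disjoint non-parallel incompressible tori. Take a maximal family. We may assume that it has at least two members, so $g\geq 2$, and that it includes the JSJ tori. No complementary piece is a product $T^2\times I$. So each piece contributes at least $1$ to $q+f-\chi(G)$, apart from the circle bundles over a M\"obius band, which contribute $0$. Those contain disjoint one-sided Klein bottles, which are independent in homology mod $2$, so there are at most $g$ of them. By Theorem \ref{SS}, the graph dual to the family has at most $4g-3$ nodes. Its first Betti number is at most $g$, so it has at most $5g$ arcs.

Now let $W$ be the double of $V=V(C)$, or $V$ itself if $V$ is closed. As $\partial V$ contains no sphere, $W$ has Heegaard genus $g\leq 2h(C)$. The tori of $\hT$ are incompressible in $W$, since $W$ retracts to $V$. So we can decompose $W$ into prime summands along spheres disjoint from $\hT$. Heegaard genus is additive under connected sum, so there are at most $g-1$ spheres, and in the summands the tori fall into at most $5g$ parallel families.

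The tori are non-parallel in $V$. Hence a product region between two consecutive tori of a family contains one of the balls that cap off the spheres, or else it is the component of $W-\hT$ containing the second copy of $V$. There are at most $2(g-1)+1$ such regions. Therefore $k\leq 7g\leq 14h(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=\log_2 2N\geq 1$. We start with $C=J$ and repeat the following as long as $w(C)>0$. In this situation $p(C)>0$, because an innermost curve of $\partial S(C)$ that is trivial in $\hT$ bounds a disk component of $S(C)$.
\begin{itemize}
\item If $w(C)\leq 6p(C)$, we apply Lemma \ref{lemma:edge}, which multiplies $w$ by at most $35/36$.
\item If $w(C)>6p(C)$, we apply Lemma \ref{lemma:annuli}, which multiplies $w$ by less than $1/2$.
\end{itemize}
Initially $w=2N$, and $(35/36)^{25}<1/2$. So there are at most $25\lambda+1\leq 26\lambda$ steps of the first kind, and $x\leq 26\lambda$ throughout. Before a step of the second kind we have $w\geq 7$, so there are at most $\lambda-1$ such steps.

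We reach a saturated complex $C$ with $w(C)=0$. Neither $S(C)$ nor $R(C)$ has a disk component, so every curve of $\partial S(C)$ is essential in $\hT$. As each torus meets $S(C)$, all components of $R(C)$ are annuli. One more application of Lemma \ref{lemma:annuli} gives a saturated complex $C'\supset\hT$ with
$$h(C')\leq 1+26\lambda+\lambda\,(6\cdot 26\lambda+2)\leq 185\lambda^2.$$
By Lemma \ref{lemma:genus}, $k\leq 2590\lambda^2$.

Finally, if $N\leq kn$, then $\sqrt{k}\leq 51(\log_2 2n+\log_2 k)$. For $k\geq 10^7$ we have $51\log_2 k\leq\sqrt{k}/2$, and so $\sqrt{k}\leq 102\log_2 2n$. In all cases $k\leq 10^7(\log_2 2n)^2$.
\end{proof}

\section{Disjoint punctured tori with any number of boundary components}\label{section:exterior}

We now count surfaces in the knot exterior itself, which is the setting of \cite{Tsutsumi-03, Valdez, ARR, Nogueira}. Nothing is assumed here about the surgered manifold or the capped off surfaces.

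\begin{thm}\label{theorem:exterior}
For each positive integer $n$ there is a number $b(n)$ with the following property. The exterior of a hyperbolic knot in $S^3$ contains at most $b(n)$ disjoint, pairwise non-parallel, connected essential surfaces of non-meridional slope with genus at most one and at most $n$ boundary components.
\end{thm}

Let $T_1,\ldots,T_m$ be such surfaces, of slope $r$. We enlarge a product region that crosses many of them until two of them lie inside it. Long product regions of this kind were used by Cooper and Long \cite{CL} and by Li \cite{Li} to study tubed surfaces.

\begin{defn}
A \textit{stack} for $T_1,\ldots,T_m$ is a product $\Phi\times[0,1]$ embedded in $X$, where $\Phi$ is a compact surface, with the following properties:
\begin{itemize}
\item[(i)] it meets $\partial X$ in $\partial_0\Phi\times[0,1]$ and contains every $\partial T_i$, where $\partial_0\Phi$ is a union of boundary circles that meets every component of $\Phi$;
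\item[(ii)] for each component $\Phi_a$ of $\Phi$ there is $d_a\geq 1$ such that every $T_i$ meets $\Phi_a\times[0,1]$ in $d_a$ \textit{levels} $\Phi_a\times\{y\}$, $0<y<1$, and those of $T_i$ lie below those of $T_j$ when $i<j$;
\item[(iii)] the closure $R_i$ of $T_i-(\Phi\times[0,1])$ has no disk components.
\end{itemize}
We write $A=(\partial\Phi-\partial_0\Phi)\times[0,1]$.
\end{defn}

Every level meets $\partial X$. So, by (iii), the curves of $\partial R_i$ are non-trivial in $T_i$. Hence the levels and the components of $R_i$ and of $A$ are $\pi_1$-injective in $X$. We also have the following property.
\begin{itemize}
\item[$(*)$] No path in $R_i$ joining two different curves of $\partial R_i$ is homotopic in $X$, fixing its endpoints, to a path in $A$.
\end{itemize}
Indeed, we may suppose that the path in $A$ is vertical. Extending the path in $R_i$ by parallel arcs in two levels then gives a path in $T_i$ that joins different components of $\partial T_i$ and is homotopic into $\partial X$. This is impossible for an essential surface.

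\begin{lem}\label{lemma:Ramsey}
Given $n$ and $m'$, if $m$ is large enough, then some $m'$ of the surfaces have a stack.
\end{lem}
\begin{proof}
We may assume that $m'>n$ and that all the surfaces have the same number $s$ of boundary components. Cut $\partial X$ along another curve of slope $r$, so that the boundary curves are linearly ordered. Let $y_i^1<\cdots<y_i^s$ be those of $T_i$. By Ramsey's theorem we can pass to $m'$ surfaces such that the relative order of $\partial T_i$ and $\partial T_j$ is the same for all $i<j$. Then each sequence $(y_i^u)_i$ is monotone.

Say that $u$ and $u+1$ are linked if $y_i^{u+1}<y_j^u$ for some $i\neq j$. If this holds with $i<j$, then it holds for all $i<j$, and both sequences increase. Otherwise both decrease. Let $u,\ldots,u'$ be a maximal run of linked indices, with increasing sequences, say. If $u'>u$, then $y_1^{u'}<y_2^{u'-1}<\cdots<y_{u'-u+1}^{u}$. So in any case $y_i^{u'}<y_j^u$ for all $i<j$. Thus the curves of a run lie in an annulus of $\partial X$ in the order required by (ii). Different runs lie in disjoint annuli, and collars of these annuli form a stack.
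\end{proof}

In place of Theorem \ref{GL} we use the following result.

\begin{thm}[Scharlemann, {\cite[Theorem 6.1]{Scharlemann}}]\label{Scharlemann}
Consider a knot with irreducible and boundary irreducible exterior in a compact 3-manifold with compressible boundary. If a non-trivial surgery on it gives a reducible manifold, then the knot is cabled and the surgery slope is that of the cabling annulus.
\end{thm}

\begin{lem}\label{lemma:loops}
Let $V\subset S^3$ be a compact connected 3-manifold with $\eta(K)$ in its interior, such that $Y=V\cap X$ is irreducible. Let $P\subset Y$ be an incompressible planar surface with one boundary curve $\gamma$ on $\partial V$, non-trivial in $X$, and the others of slope $r$ on $\partial X$. Then any loop in $\partial V-\gamma$ that is null-homotopic in $V$ is null-homotopic in $Y$.
\end{lem}
\begin{proof}
Cut along compressing disks for $\partial V-\gamma$ in $Y$, chosen disjoint from $P$, for as long as possible. Let $V_1$ be the piece containing $K$, and let $Y_1=V_1\cap X$. Then $Y_1$ is irreducible and $F=\partial V_1-\gamma$ is incompressible in $Y_1$. It is enough to show that $F$ is incompressible in $V_1$. Indeed, the cutting disks divide a null-homotopy in $V$ into singular disks, and those in $V_1$ can then be replaced by singular disks in $F$.

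Suppose that $\Delta$ is a compressing disk for $F$ in $V_1$. Attach a solid torus to $V_1$ along an annular neighborhood $A_\gamma$ of $\gamma$, so that $\gamma$ runs twice along it. Call the result $V_2$, and let $Y_2$ be the exterior of $K$ in $V_2$. No disk in $Y_1$ has boundary crossing $\gamma$ exactly once. Otherwise the frontier of a neighborhood of its union with $A_\gamma$ would be a disk with boundary in $F$, hence boundary parallel, and $Y_1$ would be a solid torus. So $A_\gamma$ is incompressible and boundary incompressible in $Y_2$. It follows that $Y_2$ is irreducible and boundary irreducible.

The disk $\Delta$ compresses $\partial V_2$. After $r$-surgery on $K$ in $V_2$, the attached solid torus and a neighborhood of the capped off surface $P$ form a punctured $\mathbb{RP}^3$, so the surgered manifold is reducible. By Theorem \ref{Scharlemann}, $r$ is integral and is the slope of a cabling annulus in $Y_2$. Isotope this annulus to meet $A_\gamma$ minimally.

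If they are disjoint, then the annulus and the solid torus that it cuts off lie in $X$. Then $r$ is a proper power in $\pi_1(X)$, which is impossible in a hyperbolic manifold. If they meet, then a subannulus joins $r$ to $\gamma$ in $Y_1$. As $r$ is integral, $K$ is isotopic in $V_1$ to a push-off of $\gamma$, which misses $\Delta$. So $F$ compresses in $Y_1$, a contradiction.
\end{proof}

Let $m_0=36n+20$. For $i<j$, a \textit{rectangle} between $R_i$ and $R_j$ is a disk in $X$ whose interior is disjoint from the stack and from $R_i\cup R_j$, and whose boundary consists of an arc of $R_i$, an essential arc of $R_j$ and two vertical arcs of $A$. Each vertical arc is required to run from the top level of $T_i$ to the bottom level of $T_j$.

\begin{lem}\label{lemma:rectangle}
Consider a stack with $A\neq\emptyset$, and a set $I$ of $m_0$ indices. There is a rectangle between $R_i$ and $R_j$ for some consecutive elements $i<j$ of $I$.
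\end{lem}
\begin{proof}
Let $R$ be the union of the $R_i$ with $i\in I$. As in section \ref{section:annuli}, a strip is an annulus in $A$ between consecutive curves of $\partial R$. A strip is \textit{marked} if these curves belong to different surfaces $R_i$. Each component of $A$ has $m_0-1$ marked strips.\\

\noindent\textit{Case 1: no component of $\Phi$ is planar with exactly one boundary circle outside $\partial_0\Phi$.}
Cap off $T_i$ with disks. No curve of $\partial R_i$ is trivial in the resulting sphere or torus, since an innermost one would bound a disk component of $R_i$ or a capped off level. So every $R_i$ consists of annuli. Suppose for now that $A$ has $v\leq 4n+2$ components.

We apply Lemma \ref{lemma:thin} with $Z$ the closure of the complement of the stack in $X$ and $B=R$. There are $2t-v$ strips, and by $(*)$ every thin region has at least two. After setting aside two strips for each thin region, at most $3v$ remain. So all but at most $9v$ strips lie in thin regions with exactly two strips. As $m_0-1>9v$, one of these regions has a marked strip. A meridian disk of this region is the required rectangle.

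To justify the bound on $v$, note that in the capped off torus the curves of $\partial R_i$ bound annuli that lie alternately in $R_i$ and in capped off levels. There are at most $n$ levels, as each contains a component of $\partial T_i$. So $\partial R_i$ has at most $2n$ components, and it meets every component of $A$.\\

\noindent\textit{Case 2: some component of $\Phi$ is planar with exactly one boundary circle outside $\partial_0\Phi$.}
Let $L$ be a collar of $A$ in the stack, which is a union of solid tori, and let $E=S^3-\operatorname{int}L$. The surface $R$ is properly embedded in $E$, and its boundary curves are longitudes of $L$. A level of the given component of $\Phi$ meets $E$ in a planar surface $P$ with one boundary curve $\gamma$ on $\partial L-A$.

Let $E'$ be $E$ cut along $R$, and let $W=E'\cap X$. The manifold $W$ is irreducible, because no component of $L\cup R$ lies in a ball in $X$. Applying Lemma \ref{lemma:loops} to the component of $E'$ that contains $K$, we obtain:
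\begin{itemize}
\item[$(**)$] A loop in $\partial E'-\gamma$ that is null-homotopic in $E'$ is null-homotopic in $W$.
\end{itemize}
In particular $R$ is incompressible in $E$. So $\gamma$, which is parallel in $\partial L$ to a curve of $\partial R$, is non-trivial in $E$.

Push $\gamma$ slightly into $P$ and take a singular disk in $S^3$ that it bounds. We arrange that the preimage of $L$ consists of the least possible number of disks, each mapped onto a meridian disk of $L$. There is at least one. These disks and the arcs in the preimage of $R$ are the vertices and edges of a planar graph. As $R$ is incompressible, we can remove the circles in its preimage that enclose no vertex.

No edge is mapped to a path that is homotopic in $R$ into $\partial R$. Indeed, such an edge would have both ends on the same curve of $\partial R$. As $R$ is two-sided, the vertices at its ends would then be mapped with opposite orientations. The boundary of a neighborhood of the edge and these two vertices would be null-homotopic in $E$, contrary to minimality.

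Take an innermost component of the graph, with $a$ vertices, $e$ edges and $f$ bounded faces, so that $e-f=a-1$. Its bounded faces are singular disks in $E'$. A corner, that is, an arc of a vertex between consecutive edges, is marked if it crosses a marked strip. Each vertex has at least six marked corners. A corner that does not cross a strip joins the first and the last of the surfaces $R_i$, $i\in I$. So a face with one corner would have that corner in a strip, contrary to $(**)$ and $(*)$.

Suppose that no bounded face with two corners has a marked corner. Then a bounded face with $s$ corners has at most $3(s-2)$ marked ones. If the unbounded face has $s$ corners, it has at most $3s$ marked ones. Summing gives $6a\leq 6e-6f=6(a-1)$, which is absurd. So some bounded face has two corners, one of them marked. Its edges map to $R_i$ and $R_j$ with $i<j$ consecutive in $I$, so the other corner is marked too. By $(**)$ we may assume that this face maps to $W$.

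We make it embedded by a standard doubling argument. Let $\sigma$ be the union of the cores of the strips between $R_i$ and $R_j$. Let $F_i, F_j\subset\partial W$ be the copies of $R_i$ and $R_j$, extended across these strips up to $\sigma$. Both are incompressible in $W$. Double $W$ along $F_i$. The part of the boundary of our face in $F_j$ doubles to a loop that is non-trivial in the double of $F_j$ and trivial in the double of $W$. By the loop theorem, the double of $F_j$ has a compressing disk. Choose one that meets $\sigma$, and then $F_i$, minimally. It meets $F_i$ in a non-empty collection of arcs. An outermost one cuts off a disk in $W$ bounded by an arc of $F_i$ and an essential arc of $F_j$. The interior of this disk meets the boundary of the stack only in circles in $\Phi\times\{0,1\}$. We remove them by incompressibility and obtain a rectangle.
\end{proof}

For a surface $F$ without disk components, let $c(F)$ be the sum of $1-2\chi$ over its components. It is positive unless $F$ is empty. If we cut $F$ along disjoint arcs, at least one of them essential, and discard the disks that appear, then $c$ decreases.

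\begin{lem}\label{lemma:enlarge}
Suppose that $m\geq 4m_0$ surfaces have a stack with $A\neq\emptyset$. Then at least $m/m_0-2$ of them have a stack in which every $c(R_l)$ is smaller than before.
\end{lem}
\begin{proof}
Apply Lemma \ref{lemma:rectangle} to the first $m_0$ multiples of $\lfloor m/m_0\rfloor$, and let $\Delta$ be the rectangle between $R_i$ and $R_j$. We keep only the surfaces $T_l$ with $i<l<j$. We shrink each component of the stack to the part between the top level of $T_i$ and the bottom level of $T_j$.

By incompressibility we may assume that $\Delta$ meets each $R_l$ in arcs only. By $(*)$, all these arcs join the two vertical sides of $\Delta$. They are essential in $R_l$. Otherwise the side of $\Delta$ in $R_j$ would also be homotopic into $A$, and it would be inessential because $R_j$ is $\pi_1$-injective. The arcs match the levels along the two vertical sides in order. So the union of the stack with a neighborhood of $\Delta$ is again a product satisfying (i) and (ii). Each $R_l$ has been cut along essential arcs.

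Suppose that a disk component has appeared in some $R_l$. Then the adjacent vertical annulus is null-homotopic in $X$, so each curve in which it meets one of the surfaces bounds a disk in that surface. Such a disk contains no level, so it lies outside the product. Two consecutive disks and the annulus between them bound a ball. The interior of this ball misses the product and the surfaces, since all of these are connected to $\partial X$. We add a neighborhood of these disks and balls to the product. Repeating this, we obtain a stack in which the disk components have been discarded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:exterior}]
By Lemma \ref{lemma:Ramsey}, if there are enough surfaces, depending only on $n$, then $(4m_0)^{2n+2}$ of them have a stack. In this stack $c(R_i)=1-2\chi(T_i)\leq 2n+1$. We apply Lemma \ref{lemma:enlarge} for as long as $A\neq\emptyset$. Every component of $A$ meets every $R_i$, so this stops after at most $2n+1$ steps. Each step divides the number of surfaces by at most $2m_0$, so at least $4m_0$ surfaces remain throughout. When $A=\emptyset$, each remaining surface is a single level of the same product. Hence two of them are parallel, a contradiction.
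\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \textit{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006), 3821--3850.

\bibitem{ARR} R. Aranda, E. Ram\'irez-Losada and J. Rodr\'iguez-Viorato, \textit{A bound on the number of twice-punctured tori in a knot exterior}, arXiv:2304.09312.

\bibitem{BZ} M. Boileau and H. Zieschang, \textit{Heegaard genus of closed orientable Seifert 3-manifolds}, Invent. Math. 76 (1984), 455--468.

\bibitem{CL} D. Cooper and D. D. Long, \textit{Virtually Haken Dehn-filling}, J. Differential Geom. 52 (1999), 173--187.

\bibitem{ET} M. Eudave-Mu\~noz and M. Teragaito, \textit{Hyperbolic knots with a large toroidal surgery}, arXiv:2310.10087.

\bibitem{Gabai} D. Gabai, \textit{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{Gordon} C. McA. Gordon, \textit{Combinatorial methods in Dehn surgery}, arXiv:math/9704223.

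\bibitem{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{Li} T. Li, \textit{Immersed essential surfaces in hyperbolic 3-manifolds}, Comm. Anal. Geom. 10 (2002), 275--290.

\bibitem{Nogueira} J. M. Nogueira, \textit{Knot exteriors with all compact surfaces of positive genus essentially embedded}, arXiv:2508.17504.

\bibitem{Osoinach} J. K. Osoinach, \textit{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

\bibitem{Scharlemann} M. Scharlemann, \textit{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{SS} M. Scharlemann and J. Schultens, \textit{Comparing Heegaard and JSJ structures of orientable 3-manifolds}, Trans. Amer. Math. Soc. 353 (2001), 557--584.

\bibitem{Teragaito} M. Teragaito, \textit{Toroidal Dehn surgery on hyperbolic knots and hitting number}, Topology Appl. 157 (2010), 269--273.

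\bibitem{Tsutsumi-03} Y. Tsutsumi, \textit{Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions}, Interdiscip. Inform. Sci. 9 (2003), 53--60.

\bibitem{Tsutsumi-08} Y. Tsutsumi, \textit{Hyperbolic knots with a large number of disjoint minimal genus Seifert surfaces}, Tokyo J. Math. 31 (2008), 253--258.

\bibitem{Valdez} L. G. Valdez-S\'anchez, \textit{Seifert surfaces for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. 19 (2019), 2151--2231.

\end{thebibliography}

\end{document}
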